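\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title{Harmonic curvature on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\begin{abstract}
A Riemannian metric has harmonic curvature if its curvature tensor is divergence-free, that is, if its Levi-Civita connection solves the Yang--Mills equation. Einstein metrics have this property, and on spheres they have been the only known solutions. In this paper, we show that every sphere of sufficiently large dimension $n$ carries metrics with harmonic curvature and non-parallel Ricci tensor. We obtain at least $(\frac12-o(1))n$ homothety classes of them. Such metrics also exist on all real projective spaces and lens spaces of large dimension. The proof reduces the problem to one space variable and joins two resonant product metrics through a short neck.
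\end{abstract}
\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}\label{sect:1}

A Riemannian manifold $(M,g)$ is said to have harmonic curvature if the divergence of its curvature tensor vanishes. By the second Bianchi identity, this is the Codazzi equation
\begin{equation}\label{eq:1.1}
(\nabla_v\Ric)(v',\cdot)=(\nabla_{v'}\Ric)(v,\cdot)\qquad(v,v'\in TM).
\end{equation}
It is also the Yang--Mills equation for the Levi-Civita connection, and it forces the scalar curvature to be constant (cf.\ \cite[Chapter 16]{Bes87}).

Every metric with parallel Ricci tensor solves \eqref{eq:1.1}. Bourguignon asked whether the converse holds for compact $M$ (cf.\ \cite{Der80}). The answer depends on the manifold. It is affirmative for oriented four-manifolds of non-zero signature \cite{Bou81}. It is also affirmative for metrics of non-negative sectional curvature \cite[Chapter 16]{Bes87}, and stronger positivity gives local symmetry \cite{Tac74,LP26}. On the other hand, Gray \cite{Gra78} and Derdzinski \cite{Der80,Der82,Der88} found compact counterexamples. Derdzinski and Piccione \cite{DP22} constructed further ones, including simply connected examples on products of $S^2$ with an Einstein manifold.

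The compact examples in the literature consist of Einstein metrics, conformally flat metrics of constant scalar curvature, locally reducible metrics, and certain warped products over a circle or a closed surface (cf.\ \cite{DP20,DP22,Der24}). On the sphere $S^n$ with $n\ge4$, this list contains Einstein metrics only. Indeed, a conformally flat metric of constant scalar curvature on $S^n$ is round \cite{Kui49,Oba71}, while $S^n$ is neither a product nor a bundle over a circle or a surface. Many non-round Einstein metrics on spheres are known \cite{Boh98,BGK05}. As far as we know, however, Bourguignon's question has not been decided for any of these spheres.

In this paper, we answer it in the negative for all but finitely many $n$. We study the metrics
\begin{equation}\label{eq:1.2}
g=dt^2+a(t)^2g_p+b(t)^2g_q,\qquad p+q=n-1,
\end{equation}
where $g_k$ denotes the metric of the unit sphere $S^k$. B\"ohm \cite{Boh98} used this form for his Einstein metrics on $S^5,\dots,S^9$, and multiply warped metrics with harmonic curvature were studied in \cite{DP20}. Our solutions are close to the product $S^{p+1}\times S^q$ on one part of $S^n$, and to $S^p\times S^{q+1}$ on another. The two parts meet in a neck, which becomes short as $n\to\infty$. (The use of the dimension as a large parameter is familiar in general relativity \cite{EST13}.)

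The difficulty is that the linear deformations of a product never open the required neck (cf.\ Remark \ref{rem:4.1}). We therefore choose the radii of the product so that the zonal harmonic of degree three solves the linearized equation. Derdzinski and Piccione \cite{DP22} obtained their examples over $S^2$ by bifurcation along zonal harmonics of \emph{even} degree. For our odd harmonic, the bifurcation is obstructed at third order, and this obstruction is what produces the neck. The result is the following:

\begin{maintheorem}[Theorem \ref{the:5.1}]
There is an integer $n_0$ such that, for every $n\ge n_0$, the standard sphere $S^n$ carries a smooth metric with harmonic curvature, positive scalar curvature and non-parallel Ricci tensor. The number of homothety classes of such metrics is at least $(\frac12-o(1))n$ as $n\to\infty$. Metrics with these properties also exist on ${\mathbb RP}^n$ and on every $n$-dimensional lens space.
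\end{maintheorem}

We do not compute $n_0$, and the question for spheres of small dimension is left open.

The paper is organized as follows. In Section \ref{sect:2}, we reduce \eqref{eq:1.1} to ordinary differential equations for $a$ and $b$. In Section \ref{sect:3}, we rewrite them in a coordinate adapted to the end where $S^p$ collapses. In Section \ref{sect:4}, we study the resonant product and show that the cubic obstruction does not vanish (cf.\ Lemma \ref{lem:4.3}). In Section \ref{sect:5}, we continue the deformed products up to the neck and match two of them by a degree argument.

%=====================================================================
\section{Harmonic curvature}\label{sect:2}

Let $p,q\ge2$ and $N=p+q$. We consider the metric \eqref{eq:1.2} on the product of an interval with $S^p\times S^q$. A dot denotes $d/dt$, and we put
\[
x=\frac{\dot a}{a},\qquad y=\frac{\dot b}{b},\qquad H=px+qy .
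\]
The eigenvalues of the Ricci tensor along $\partial_t$, $S^p$ and $S^q$ are
\begin{equation}\label{eq:2.1}
\begin{split}
r_0&=-\dot H-px^2-qy^2,\\
r_1&=(p-1)a^{-2}-\dot x-Hx,\\
r_2&=(q-1)b^{-2}-\dot y-Hy .
\end{split}
\end{equation}
Hence the scalar curvature satisfies
\begin{equation}\label{eq:2.2}
2\dot H+H^2=p(p-1)a^{-2}+q(q-1)b^{-2}-px^2-qy^2-\Scal .
\end{equation}

\begin{lemma}\label{lem:2.1}
The metric \eqref{eq:1.2} has harmonic curvature if and only if
\begin{equation}\label{eq:2.3}
\begin{split}
\ddot x+(H+x)\dot x+x\left((p-1)a^{-2}+qy(x-y)\right)&=0,\\
\ddot y+(H+y)\dot y+y\left((q-1)b^{-2}+px(y-x)\right)&=0 .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
For $v,v'$ tangent to $S^p$, we have
\[
(\nabla_{\partial_t}\Ric)(v,v')=\dot r_1\,g(v,v'),\qquad
(\nabla_v\Ric)(\partial_t,v')=(r_0-r_1)x\,g(v,v').
\]
Similar formulas hold for $S^q$. The remaining components of $\nabla\Ric$ vanish, except the one with three entries $\partial_t$. Thus \eqref{eq:1.1} is equivalent to
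\[
\dot r_1=(r_0-r_1)x,\qquad \dot r_2=(r_0-r_2)y .
\]
When we insert \eqref{eq:2.1}, the terms containing $\dot H$ cancel and \eqref{eq:2.3} remains.
\end{proof}

We regard \eqref{eq:2.3} as a real analytic first order system for $(a,b,x,y,\dot x,\dot y)$. It is invariant under rescaling of the metric, under time reversal, and under the exchange of $(a,p)$ with $(b,q)$. The scalar curvature is a first integral.

The following quantities vanish on the product solutions $a=\sin t$, $b=\text{const}$:
\[
X=\dot x+a^{-2},\qquad Y=\dot y-xy .
\]
Since $\ddot a/a=\dot x+x^2$, a direct substitution turns \eqref{eq:2.3} into
\begin{equation}\label{eq:2.4}
\begin{split}
\dot X+(p+1)xX&=-qy\left(\frac{\ddot a}{a}-xy\right),\\
\dot Y+(p+1)xY&=-y\left(\frac{\ddot a}{a}+\frac{q-1}{b^2}+(q+1)Y+(N+1)xy\right).
\end{split}
\end{equation}

%=====================================================================
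\section{Caps}\label{sect:3}

In this section, we describe the solutions which close up smoothly where $a$ vanishes. Let $z\in[-1,1]$ be the height function of $S^{p+1}$ and put $\Theta=1-z^2$, so that $g_{p+1}=dz^2/\Theta+\Theta g_p$. A prime denotes $d/dz$.

\begin{definition}\label{def:3.1}
A \textbf{cap} is a metric
\begin{equation}\label{eq:3.1}
g=\sigma(z)^{-2}g_{p+1}+\frac{q-1}{\kappa}\,e^{2\phi(z)}g_q
\end{equation}
on $\{z\le z_2\}\times S^q\subset S^{p+1}\times S^q$. Here $|z_2|<1$ and $\kappa>0$ are constants, and $\sigma>0$ and $\phi$ are smooth functions on $[-1,z_2]$.
\end{definition}

A cap is a smooth metric on $D^{p+1}\times S^q$. On $\{z>-1\}$ it has the form \eqref{eq:1.2} with
\[
a=\frac{\sqrt\Theta}{\sigma},\qquad \frac{q-1}{b^2}=\kappa e^{-2\phi},\qquad
a\frac{d}{dt}=\Theta\frac{d}{dz},\qquad \frac1a\frac{d}{dt}=\sigma^2\frac{d}{dz}.
\]
Differentiating $a$ twice, we find $X=-\Theta\sigma\sigma''$. We introduce the unknown
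\[
\xi=(\sigma,\tau,\phi,u,U,E),\qquad
\tau=\sigma',\quad u=\frac ya,\quad U=\frac{Y}{a^2},\quad E=\frac{X}{qa^2}.
\]
In these terms, $\dot a$ and $\ddot a/a$ are equal to
\[
\ell=-z-\frac{\Theta\tau}{\sigma}\qquad\text{and}\qquad
k=-\sigma^2+2z\sigma\tau+\Theta\tau^2+\frac{q\Theta E}{\sigma^2}
\]
respectively. Put
\[
L=\Theta\frac{d}{dz}-(p+3)z .
\]
Then \eqref{eq:2.4}, together with the definition of $\xi$, is equivalent to
\begin{equation}\label{eq:3.2}
\begin{gathered}
\sigma'=\tau,\qquad \tau'=-q\sigma^{-3}E,\qquad \phi'=\sigma^{-2}u,\qquad u'=\sigma^{-2}U,\\
LU=(p+3)\frac{\tau}{\sigma}\Theta U-u\left(k+\kappa e^{-2\phi}+(q+1)\frac{\Theta U}{\sigma^2}+(N+1)\ell u\right),\\
LE=(p+3)\frac{\tau}{\sigma}\Theta E-u(k-\ell u).
\end{gathered}
\end{equation}
We abbreviate this system to
\[
{\mathcal D}\xi=F(z,\xi,\kappa),\qquad
{\mathcal D}=\left(\tfrac{d}{dz},\tfrac{d}{dz},\tfrac{d}{dz},\tfrac{d}{dz},L,L\right).
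\]
The components of $F$ are polynomials in $z,p,q,\kappa,\sigma^{\pm1},\tau,e^{-2\phi},u,U,E$. Throughout, a solution is understood to be continuous on $[-1,z_2]$ and of class $C^1$ on $(-1,z_2]$.

For a continuous function $h$, the equation $L\psi=h$ has exactly one solution in this sense:
\begin{equation}\label{eq:3.3}
L^{-1}h(z)=\Theta(z)^{-\frac{p+3}2}\int_{-1}^z\Theta^{\frac{p+1}2}h .
\end{equation}

\begin{lemma}\label{lem:3.1}
Every solution of \eqref{eq:3.2} with $\sigma>0$ and $\kappa>0$ is smooth on $[-1,z_2]$. Hence it defines a cap with harmonic curvature.
\end{lemma}
\begin{proof}
A change of variable in \eqref{eq:3.3} gives
\[
L^{-1}h(z)=(1-z)^{-\frac{p+3}2}\int_0^1\bigl(s(2-s(1+z))\bigr)^{\frac{p+1}2}h(-1+s(1+z))\,ds .
\]
Thus $L^{-1}$ preserves $C^j[-1,z_2]$. Assume that $\xi\in C^j$. Then $\sigma,\tau,\phi,u\in C^{j+1}$. Since $(\Theta\psi)'=L\psi+(p+1)z\psi$, we also have $\Theta U,\Theta E\in C^{j+1}$. The right hand sides of the last two equations of \eqref{eq:3.2} involve $U$ and $E$ only through $\Theta U$ and $\Theta E$. They are therefore of class $C^{j+1}$, and so are $U$ and $E$. The lemma follows by induction.
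\end{proof}

%=====================================================================
\section{Resonant caps}\label{sect:4}

For every $\kappa$, the constant $\xi_0=(1,0,0,0,0,0)$ solves \eqref{eq:3.2} and represents a product of two round spheres. We will take $\kappa$ close to
\[
\kappa_0=2p+9,\qquad\text{and we put}\qquad \Lambda=\kappa_0-1=2(p+4).
\]
The components of a vector $\zeta$ are denoted by $\zeta_\sigma,\dots,\zeta_E$. The derivative of $F$ in $\xi$ at $(\xi_0,\kappa_0)$ is
\[
A\zeta=(\zeta_\tau,\,-q\zeta_E,\,\zeta_u,\,\zeta_U,\,-\Lambda\zeta_u,\,\zeta_u).
\]
The equation ${\mathcal D}\xi_1=A\xi_1$ has the polynomial solution
\begin{equation}\label{eq:4.1}
\begin{gathered}
\sigma_1=\frac{q}{6}z^3,\qquad \tau_1=\frac q2z^2,\qquad \phi_1=\frac{p+4}3z^3-z,\\
u_1=(p+4)z^2-1,\qquad U_1=\Lambda z,\qquad E_1=-z .
\end{gathered}
\end{equation}
Using $Lu_1'=-\Lambda u_1$, we see that any solution of ${\mathcal D}\zeta-A\zeta=h$ satisfies
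\begin{equation}\label{eq:4.2}
\begin{split}
L(\zeta_U+\Lambda\zeta_E)&=h_U+\Lambda h_E,\\
L(u_1\zeta_U-u_1'\zeta_u)&=u_1h_U-\Theta u_1'h_u .
\end{split}
\end{equation}

\begin{remark}\label{rem:4.1}
For any $\kappa>1$, the same computation shows that $\zeta_U+(\kappa-1)\zeta_E=0$ for every solution of the linearized equation which is regular at $z=-1$. Thus $X$ and $Y$ have opposite signs to first order. The neck in Section \ref{sect:5} needs both of them to be positive.
\end{remark}

We first estimate the inverse of ${\mathcal D}-A$. For $0<z_2\le19/20$ and a continuous $h$ on $[-1,z_2]$, put
\[
W(z)=\begin{cases}1&(z\le0),\\ \Theta(z)^{-\frac{p+3}2}&(z\ge0),\end{cases}
\qquad\quad \|h\|=\sup_{[-1,z_2]}\frac{|h|}{W}.
\]

\begin{lemma}\label{lem:4.1}
The equation ${\mathcal D}\zeta-A\zeta=h$ has a unique solution $\zeta=Sh$ whose first four components vanish at $z=-1$. It satisfies $\|Sh\|\le e^{C\sqrt N}\|h\|$, where $C$ is an absolute constant.
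\end{lemma}
\begin{proof}
Let $I$ denote integration from $-1$ to $z$. The weight $W$ is non-decreasing, and $\Theta\ge(1+z)/20$ on $[-1,z_2]$. Treating $z\le0$ and $z\ge0$ separately in \eqref{eq:3.3}, we get
\begin{equation}\label{eq:4.3}
\frac{|I\psi|}{W}\le I\left(\frac{|\psi|}W\right),\qquad
\frac{|L^{-1}\psi|}{W}\le\frac{20}{1+z}\,I\left(\frac{|\psi|}W\right)
\end{equation}
for every continuous function $\psi$. In particular, $\|I\|\le2$ and $\|L^{-1}\|\le20$. The equations for $\zeta_u$ and $\zeta_U$ combine to
\[
(1+\Lambda IL^{-1})\zeta_u=I(h_u+L^{-1}h_U).
\]
By \eqref{eq:4.3}, the bound $|\psi|\le(1+z)^jW$ implies
\[
|IL^{-1}\psi|\le20(j+1)^{-2}(1+z)^{j+1}W .
\]
Hence $\|(\Lambda IL^{-1})^j\|\le(40\Lambda)^j/(j!)^2$. The Neumann series converges, and the inverse of $1+\Lambda IL^{-1}$ has norm at most $e^{2\sqrt{40\Lambda}}$. The other components of $\zeta$ are obtained from $\zeta_u$ and $h$ by applying $I$ and $L^{-1}$ and by multiplying by $\Lambda$ or $q$.
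\end{proof}

Next we continue \eqref{eq:4.1} to second order. In the next two lemmas, $p\ge0$ and $q$ are arbitrary real parameters. Let ${\mathcal R}$ be the ring of polynomials in $q$ whose coefficients are rational functions of $p$ over ${\mathbb Q}$ with no pole in $[0,\infty)$.

\begin{lemma}\label{lem:4.2}
There are $\xi_2,f\in{\mathcal R}[z]^6$ with the following property. If we put $\hat\xi=\xi_0+\epsilon\xi_1+\epsilon^2\xi_2$, then for every constant $d$ we have
\begin{equation}\label{eq:4.4}
F(z,\hat\xi,\kappa_0+\epsilon^2d)-{\mathcal D}\hat\xi=\epsilon^3(f-d\,u_1e_U)+O(\epsilon^4),
\end{equation}
where $e_U=(0,0,0,0,1,0)$.
\end{lemma}
\begin{proof}
The system \eqref{eq:3.2} is invariant under the reflection $(z,\tau,u)\mapsto(-z,-\tau,-u)$, and this reflection changes the sign of $\xi_1$. Hence the terms of order $\epsilon^2$ give an equation ${\mathcal D}\xi_2-A\xi_2=h$ with $h\in{\mathcal R}[z]^6$, in which $h_\sigma=0$, the components $h_\tau,h_u$ are even, and $h_\phi,h_U,h_E$ are odd. We have
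\begin{align*}
L(z^j)'+\Lambda z^j&=(2-j)(j+p+4)z^j+j(j-1)z^{j-2},\\
Lz^j&=-(j+p+3)z^{j+1}+jz^{j-1}.
\end{align*}
By the first formula, $Lu_2'+\Lambda u_2=h_U+Lh_u$ has a unique odd solution in ${\mathcal R}[z]$. We set $U_2=u_2'-h_u$. By the second formula, $LE_2=u_2+h_E$ has a unique even solution in ${\mathcal R}[z]$. Finally, we obtain $\tau_2$, $\sigma_2$ and $\phi_2$ by integrating from $z=0$.

Let $f$ be the coefficient of $\epsilon^3$ in $F(z,\hat\xi,\kappa_0)$. The parameter $\kappa$ enters $F$ only through the term $-\kappa e^{-2\phi}u\,e_U$, which gives \eqref{eq:4.4}.
\end{proof}

Let $\langle\,\cdot\,\rangle$ denote the average over $[-1,1]$ with respect to $\Theta^{\frac{p+1}2}dz$. Then
\begin{equation}\label{eq:4.5}
\langle z^{2j}\rangle=\prod_{i=1}^j\frac{2i-1}{p+2+2i},\qquad
\langle u_1\rangle=0,\qquad
\langle u_1^2\rangle=\frac{2(p+3)}{p+6}\ge1 .
\end{equation}
In view of \eqref{eq:4.2}, we define two elements of ${\mathcal R}$ by
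\[
\Gamma=\langle f_U+\Lambda f_E\rangle,\qquad
\Gamma_1=\langle u_1f_U-\Theta u_1'f_u\rangle .
\]

\begin{lemma}\label{lem:4.3}
The rational function $\Gamma(p,q)$ is not identically zero.
\end{lemma}
\begin{proof}
We evaluate it at $(p,q)=(1,0)$. There $\hat\xi$ has $\sigma=1$ and $\tau=0$, so that $\ell=-z$, $k=-1$ and $U=u'$. Moreover, $\kappa_0=11$, $\Lambda=10$, $u_1=5z^2-1$ and $\phi_1=\frac53z^3-z$. Along $\hat\xi$, we have
\[
F_U=-u\left(11e^{-2\phi}-1+\Theta u'-2zu\right),\qquad F_E=u-zu^2 .
\]
The equation for $u_2$ is
\[
\Theta u_2''-4zu_2'+10u_2=u_1(22\phi_1-\Theta u_1'+2zu_1)=34u_1\phi_1 .
\]
Its odd solution and the corresponding $\phi_2$ are
\[
u_2=\frac{17}{18}\left(-10z^5+5z^3+z\right),\qquad
\phi_2=\frac{17}{18}\left(-\frac53z^6+\frac54z^4+\frac12z^2\right).
\]
Integration by parts gives $\langle\Theta uu'\rangle=2\langle zu^2\rangle$. Hence
\[
\langle F_U+10F_E\rangle=-11\langle u(e^{-2\phi}-1)\rangle-10\langle zu^2\rangle ,
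\]
and the coefficient of $\epsilon^3$ is
\[
\Gamma(1,0)=22\langle\phi_1u_2+\phi_2u_1\rangle-22\langle\phi_1^2u_1\rangle-20\langle zu_1u_2\rangle .
\]
By \eqref{eq:4.5}, the averages of $z^2,z^4,z^6,z^8$ are $\frac15,\frac3{35},\frac1{21},\frac1{33}$. Therefore
\begin{align*}
\tfrac{18}{17}\langle\phi_1u_2+\phi_2u_1\rangle
&=\left\langle-25z^8+\tfrac{105}4z^6-\tfrac{25}{12}z^4-\tfrac32z^2\right\rangle=\tfrac{16}{1155},\\
\langle\phi_1^2u_1\rangle
&=\left\langle\tfrac{125}9z^8-\tfrac{175}9z^6+\tfrac{25}3z^4-z^2\right\rangle=\tfrac{32}{3465},\\
\tfrac{18}{17}\langle zu_1u_2\rangle
&=\left\langle-50z^8+35z^6-z^2\right\rangle=-\tfrac8{165}.
\end{align*}
We conclude that
\[
\Gamma(1,0)=\frac{272}{945}-\frac{64}{315}+\frac{272}{297}=\frac{2080}{2079}\ne0 .\qedhere
\]
\end{proof}

\begin{definition}\label{def:4.1}
A pair of integers $p,q\ge2$ is called \textbf{good} if $\Gamma(p,q)\ne0$ and $\Gamma(q,p)\ne0$.
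\end{definition}

\begin{lemma}\label{lem:4.4}
There is an absolute constant $C$ such that, for all large $N$, at most $C$ pairs with $p+q=N$ fail to be good, and $|\Gamma(p,q)|\ge N^{-C}$ for every good pair with $p+q=N$.
\end{lemma}
\begin{proof}
Write $\Gamma=P(p,q)/P_1(p)$, where $P$ and $P_1$ have integer coefficients and $P_1$ has no zero in $[0,\infty)$. By Lemma \ref{lem:4.3}, the polynomial $P(p,q)P(q,p)$ is non-zero. It vanishes identically on only finitely many lines $p+q=N$. On each of the other lines, the number of its zeros is bounded by its degree. For a good pair, we have $|P(p,q)|\ge1$, which gives the lower bound.
\end{proof}

%=====================================================================
\section{Harmonic curvature on spheres}\label{sect:5}

We fix $\eta\in(0,\frac12)$ and consider good pairs $(p,q)$ such that $N$ is large and
\[
\mu=\frac pN\ge\eta,\qquad \nu=\frac qN\ge\eta .
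\]
The caps constructed below depend on two parameters
\[
(z_1,s)\in Q=\left[\eta,\tfrac9{10}\right]\times\left[\tfrac12,2\right].
\]
The letters $C$ and $c$ denote positive constants depending only on $\eta$, and $K$ denotes a positive quantity bounded by $e^{C\sqrt N}$. They may change from line to line. All terms $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform in $(p,q)$ and $(z_1,s)$. We put
\[
\delta=e^{-N^{2/3}},
\]
so that $e^{-cN}=o(\delta^2)$ and $K\delta=o(1/N)$.

First we construct caps which leave the product at a prescribed height and in a prescribed direction.

\begin{lemma}\label{lem:5.1}
For $(z_1,s)\in Q$, there is a cap with harmonic curvature which satisfies, at $z=z_1$,
\begin{equation}\label{eq:5.1}
\begin{gathered}
a=\sqrt{1-z_1^2}+o(1),\qquad \dot a=-z_1+o(1),\qquad b^2=\frac{\nu}{2\mu}+o(1),\\
Y=a^2\delta\,(1+o(1)),\qquad \frac{pX}{qY}=s+o(1),\qquad N|y|\le CY .
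\end{gathered}
\end{equation}
The values of $a,b,x,y,X,Y$ at $z=z_1$ depend continuously on $(z_1,s)$.
\end{lemma}
\begin{proof}
Put $m=\int_{-1}^1\Theta^{\frac{p+1}2}dz\ge cN^{-1/2}$. We define real numbers $\epsilon$ and $d$ by
\begin{equation}\label{eq:5.2}
\begin{split}
\epsilon^3mW(z_1)\,\Gamma&=\left(1+\frac{\Lambda s}{p}\right)\delta,\\
\epsilon^3mW(z_1)\left(\Gamma_1-d\langle u_1^2\rangle\right)&=u_1(z_1)\,\delta .
\end{split}
\end{equation}
Since $W(z_1)\ge e^{cN}$, Lemma \ref{lem:4.4} and \eqref{eq:4.5} imply
\[
|d|\le N^C,\qquad |\epsilon|^3W(z_1)\le N^C\delta,\qquad |\epsilon|\le e^{-cN}.
\]

We solve \eqref{eq:3.2} with $\kappa=\kappa_0+\epsilon^2d$ on $[-1,z_2]$, where $z_2=z_1+1/N$. On this interval, $W\le CW(z_1)$. For $\xi=\hat\xi+\zeta$, the equation reads
\begin{equation}\label{eq:5.3}
{\mathcal D}\zeta-A\zeta=\epsilon^3(f-d\,u_1e_U)+G(z,\zeta),
\end{equation}
which defines $G$. The coefficients of $F$, $\xi_1$ and $\xi_2$ grow at most polynomially in $N$. Thus \eqref{eq:4.4} and Taylor's formula give
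\[
|G(z,0)|\le N^C\epsilon^4,\qquad
|\partial_\zeta G(z,\zeta)|\le N^C(|\epsilon|+|\zeta|)\quad\text{for }|\zeta|\le\tfrac14 .
\]
Consider the ball
\[
\|\zeta\|\le2\|S\|\left(\|f-d\,u_1e_U\|+1\right)|\epsilon|^3 .
\]
By Lemma \ref{lem:4.1}, its radius is at most $K|\epsilon|^3$. On this ball, we have $|\zeta|\le K\delta$ at every point, so $G$ has Lipschitz constant at most $K\delta$ with respect to $\|\cdot\|$. Applying $S$ to the right hand side of \eqref{eq:5.3} therefore defines a contraction of the ball. Its fixed point satisfies
\begin{equation}\label{eq:5.4}
\|\zeta\|\le K|\epsilon|^3,\qquad \|G(\cdot,\zeta)\|\le K\delta|\epsilon|^3 .
\end{equation}
By Lemma \ref{lem:3.1}, we obtain a cap with harmonic curvature.

The same Lipschitz bound shows that two fixed points of size $K\delta$, with the same $(\epsilon,d)$, agree on their common interval. We may therefore use a single interval for all parameters close to a given one. The continuity in $(z_1,s)$ then follows from the contraction principle.

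Since $|\xi-\xi_0|\le K\delta$, the first line of \eqref{eq:5.1} holds. To prove the second, let $z\in[z_1/2,z_1]$ and put $\omega(z)=W(z)/W(z_1)$. We integrate \eqref{eq:4.2} by means of \eqref{eq:3.3}. In the integrals of the polynomial terms, replacing the upper limit $z$ by $1$ causes an error $O(e^{-cN}|\epsilon|^3)$. By \eqref{eq:4.3} and \eqref{eq:5.4}, the integrals containing $G$ are $O(K\delta|\epsilon|^3)$. Hence $\langle u_1\rangle=0$ and \eqref{eq:5.2} give
\begin{align}
\zeta_U+\Lambda\zeta_E&=\delta\,\omega\left(1+\frac{\Lambda s}p+O(K\delta)\right),\label{eq:5.5}\\
u_1\zeta_U-u_1'\zeta_u&=\delta\,\omega\left(u_1(z_1)+O(K\delta)\right).\label{eq:5.6}
\end{align}
On $[z_1/2,z_1]$, we have
\[
cN\le u_1\le CN,\qquad |u_1'|\le CN,\qquad (\log\omega)'\ge cN .
\]
Also $\zeta_u'=\zeta_U+O(K\delta^2)$ by \eqref{eq:5.3} and \eqref{eq:5.4}. Thus \eqref{eq:5.6} yields
\[
\left|\left(\frac{\zeta_u}{u_1}\right)'\right|\le\frac{C\delta\omega}N+K\delta^2 .
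\]
Since $|\zeta_u(z_1/2)|\le K\delta\,\omega(z_1/2)\le e^{-cN}$ and $\int_{z_1/2}^{z_1}\omega\le C/N$, integration gives $|\zeta_u(z_1)|\le C\delta/N$. Returning to \eqref{eq:5.6} and then to \eqref{eq:5.5}, we get
\[
\zeta_U(z_1)=\delta\,(1+O(1/N)),\qquad p\,\zeta_E(z_1)=\delta\,(s+O(1/N)).
\]
As $|\hat\xi-\xi_0|\le e^{-cN}$, the same three estimates hold for $u$, $U$ and $E$. It remains to recall that $y=au$, $Y=a^2U$ and $X=qa^2E$.
\end{proof}

Let $t_1$ be the value of $t$ at $z=z_1$, and put $x_1=x(t_1)$ and $H_1=H(t_1)$. By \eqref{eq:5.1}, we have $-3\le x_1\le-c$ and $H_1\le-cN$. The identity
\begin{equation}\label{eq:5.7}
\dot H=pX+qY-pa^{-2}+qxy
\end{equation}
shows that $\dot H(t_1)=O(N)$. Evaluating \eqref{eq:2.2} at $t_1$, we obtain
\begin{equation}\label{eq:5.8}
\Scal=N^2\left(\mu^2+2\mu\nu+o(1)\right)=N^2\left(\mu(1+\nu)+o(1)\right).
\end{equation}
Now we follow the solution into the neck.

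\begin{lemma}\label{lem:5.2}
The solution of Lemma \ref{lem:5.1} extends to a first time $T>t_1$ at which $H=0$. At this time, we have $a=a(t_1)+o(1)$, $b=b(t_1)+o(1)$ and
\begin{equation}\label{eq:5.9}
\nu y=\frac{\mu|x_1|}{1+s}+o(1),\qquad
\frac{p\dot x}{q\dot y}=s+o(1),\qquad
cN\le\dot x,\dot y\le CN .
\end{equation}
The values of $a,b,x,y,\dot x,\dot y$ at $T$ depend continuously on $(z_1,s)$.
\end{lemma}
\begin{proof}
Let $C_0$ be a large constant depending only on $\eta$, to be fixed below. Let $J$ be the maximal interval starting at $t_1$, of length at most $N^{-1/4}$, on which the solution exists and satisfies $H<0$ and
\begin{equation}\label{eq:5.10}
Y>0,\qquad \frac14<\frac{pX}{qY}<4,\qquad |x|+|y|<\frac7\eta,\qquad N|y|<C_0Y .
\end{equation}
In this proof, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $C_0$, but $c$ and $C$ do not. On $J$, the functions $a$ and $b$ change only by $o(1)$. Comparing \eqref{eq:2.2} with its value at $t_1$, and using \eqref{eq:5.7}, we get
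\begin{equation}\label{eq:5.11}
2\dot H+H^2=H_1^2+o(N^2),\qquad \dot H=pX+qY+O(N).
\end{equation}
It follows that $Y\le CN$. In particular, the solution extends to the right end of $J$. It also follows that
\begin{equation}\label{eq:5.12}
\dot H\ge cN^2\quad\text{and}\quad Y\ge cN\qquad\text{whenever }H\ge H_1/2 .
\end{equation}
Since $\ddot a/a=X+O(1)$, the equations \eqref{eq:2.4} and the bounds \eqref{eq:5.10} give
\begin{equation}\label{eq:5.13}
\dot X=-HX+O(Y),\qquad \dot Y=-HY+O(Y).
\end{equation}

We check that no inequality in \eqref{eq:5.10} fails at the right end of $J$. By \eqref{eq:5.13}, the function $Y$ stays positive and the derivative of $X/Y$ is $O(1)$. Hence
\begin{equation}\label{eq:5.14}
\frac{pX}{qY}=s+o(1)\quad\text{on }J .
\end{equation}
This takes care of the first two inequalities.

Next, $\dot y=Y+O(1)$ implies $y\ge-o(1)$ and $\int_JY=O(1)$. By \eqref{eq:5.14}, the derivative of $\mu x-s\nu y$ is $o(1)Y+O(1)$. Thus
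\begin{equation}\label{eq:5.15}
\mu x=\mu x_1+s\nu y+o(1)\quad\text{on }J .
\end{equation}
Together with $H\le0$, this gives $(1+s)\nu y\le\mu|x_1|+o(1)$. Therefore $|x|\le3+o(1)$ and $|y|\le3/\eta+o(1)$, and the third inequality remains strict.

For the last inequality, put $\rho=Ny/Y$. By \eqref{eq:5.13}, we have
\[
\dot\rho=N+\rho\,(H+O(1)).
\]
We fix $C_0$ so large that the following three statements hold for large $N$. First, $|\rho(t_1)|<C_0$, which is possible by \eqref{eq:5.1}. Secondly, $|\rho|\le C_0/2$ whenever $H\ge H_1/2$, which is possible by \eqref{eq:5.12}. Thirdly, $|\rho|$ has negative derivative whenever $|\rho|=C_0$ and $H\le H_1/2$, which is possible since $H_1\le-cN$. Then $|\rho|$ never reaches $C_0$.

It remains to bound the length of $J$. As long as $H\le H_1/2$, the function $\log Y$ increases at a rate of at least $cN$ by \eqref{eq:5.13}. It starts from $-N^{2/3}+O(1)$ and is bounded by $\log(CN)$. Hence this stage lasts for a time $O(N^{-1/3})$. By \eqref{eq:5.12}, the rest of $J$ has length $O(1/N)$. Thus $J$ is shorter than $N^{-1/4}$, and its right end $T$ must be a zero of $H$.

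The first formula of \eqref{eq:5.9} follows from \eqref{eq:5.15}. The others follow from \eqref{eq:5.12}, \eqref{eq:5.14} and $Y\le CN$, because $\dot x=X+O(1)$ and $\dot y=Y+O(1)$. Finally, $T$ is the first zero of $H$ after $t_1$ and $\dot H(T)>0$. Hence $T-t_1$ and the values at $T$ depend continuously on the values at $t_1$.
\end{proof}

\begin{remark}\label{rem:5.1}
By \eqref{eq:2.1} and \eqref{eq:5.1}, we have $r_0=O(N)$, $r_1=p+o(N)$ and $r_2=2p+o(N)$ at $t_1$. At $T$, we have $r_0\le-cN^2$ and $r_1,r_2=O(N)$. Hence $r_0$ is not constant, and no two of the analytic functions $r_0,r_1,r_2$ coincide identically.
\end{remark}

We rescale the solution so that $\Scal=N^2$. By \eqref{eq:5.8}, this multiplies the metric by $\mu(1+\nu)+o(1)$. Put
\[
\alpha_\mu(z)=\sqrt{\mu(1+\nu)(1-z^2)},\qquad
\beta_\mu=\sqrt{\frac{\nu(1+\nu)}2},\qquad
\gamma_\mu(z)=\frac{\mu z}{\alpha_\mu(z)},
\]
and define $\alpha_\nu,\beta_\nu,\gamma_\nu$ by exchanging $\mu$ and $\nu$. We have obtained a metric with harmonic curvature on $D^{p+1}\times S^q$, whose boundary values satisfy $H=0$, $\dot x>0$, $\dot y>0$ and
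\begin{equation}\label{eq:5.16}
\left(a,\ b,\ \nu y,\ \frac{p\dot x}{q\dot y}\right)
=\left(\alpha_\mu(z_1),\ \beta_\mu,\ \frac{\gamma_\mu(z_1)}{1+s},\ s\right)+o(1).
\end{equation}

\begin{lemma}\label{lem:5.3}
For every $\eta\in(0,\frac12)$, there is $N_0$ with the following property. If $(p,q)$ is good, $N\ge N_0$ and $p,q\ge\eta N$, then $S^{N+1}$ carries a smooth $O(p+1)\times O(q+1)$-invariant metric with harmonic curvature, positive scalar curvature and non-parallel Ricci tensor. On a dense open set, its Ricci tensor has three distinct eigenvalues, of multiplicities $1$, $p$ and $q$.
\end{lemma}
\begin{proof}
The pair $(q,p)$ is also good. We apply the construction to it with parameters $(\tilde z_1,\tilde s)\in Q$ and mark the resulting quantities with a tilde. Thus $\tilde a$ is the radius of $S^q$, and $\tilde b$ is the radius of $S^p$. Using the boundary values of both solutions, we define a continuous map $\Phi:Q\times Q\to{\mathbb R}^4$ by
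\[
\Phi=\left(a-\tilde b,\quad \tilde a-b,\quad \nu y-\mu\tilde y,\quad
\frac{p\dot x}{q\dot y}\cdot\frac{q\dot{\tilde x}}{p\dot{\tilde y}}-1\right).
\]
By \eqref{eq:5.16}, we have $\Phi=\Phi_0+o(1)$, where
\[
\Phi_0=\left(\alpha_\mu(z_1)-\beta_\nu,\quad \alpha_\nu(\tilde z_1)-\beta_\mu,\quad
\frac{\gamma_\mu(z_1)}{1+s}-\frac{\gamma_\nu(\tilde z_1)}{1+\tilde s},\quad s\tilde s-1\right).
\]
The first two components of $\Phi_0$ vanish exactly when
\[
z_1^2=\frac{3\nu}{2(1+\nu)},\qquad \tilde z_1^2=\frac{3\mu}{2(1+\mu)} .
\]
These values of $z_1$ and $\tilde z_1$ lie in $(\eta,\frac9{10})$, and they satisfy
\[
\gamma_\mu(z_1)^2=\gamma_\nu(\tilde z_1)^2=\frac{3\mu\nu}{(1+\mu)(1+\nu)} .
\]
The last two components then vanish exactly when $s=\tilde s=1$. Hence $\Phi_0$ has a unique zero, which is interior. It is non-degenerate, since the Jacobian matrix is block triangular with invertible diagonal blocks. Moreover, $|\Phi_0|\ge c$ on the boundary of $Q\times Q$, by compactness of the range of $\mu$. For large $N$, the Brouwer degree of $\Phi$ is therefore $\pm1$, and $\Phi$ has a zero.

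At such a zero, we extend the first solution beyond $T$ by
\[
a(t)=\tilde b(T+\tilde T-t),\qquad b(t)=\tilde a(T+\tilde T-t).
\]
The right limits of $(a,b,x,y,\dot x,\dot y)$ at $T$ are the boundary values of $(\tilde b,\tilde a,-\tilde y,-\tilde x,\dot{\tilde y},\dot{\tilde x})$. The first two components of $\Phi$ show that $a$ and $b$ are continuous. The third, together with $H=\tilde H=0$, shows that $x$ and $y$ are continuous. Since both scalar curvatures equal $N^2$, the equation \eqref{eq:2.2} shows that $p\dot x+q\dot y$ is continuous. By the last component of $\Phi$, the positive ratio $\dot x/\dot y$ is continuous as well. Hence so are $\dot x$ and $\dot y$. By uniqueness for \eqref{eq:2.3}, we have obtained a single analytic solution on $(0,T+\tilde T)$.

Near each end this solution is a cap. It therefore defines a smooth invariant metric with harmonic curvature on
\[
(D^{p+1}\times S^q)\cup_{S^p\times S^q}(S^p\times D^{q+1}),
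\]
where the gluing map is the identity. This manifold is equivariantly diffeomorphic to the unit sphere of ${\mathbb R}^{p+1}\oplus{\mathbb R}^{q+1}$. The assertions on the Ricci tensor follow from Remark \ref{rem:5.1}, since a parallel symmetric tensor has constant eigenvalues.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{the:5.1}
There is an integer $n_0$ such that, for every $n\ge n_0$, the standard sphere $S^n$ carries a smooth metric with harmonic curvature, positive scalar curvature and non-parallel Ricci tensor. The number of homothety classes of such metrics is at least $(\frac12-o(1))n$ as $n\to\infty$. Metrics with these properties also exist on ${\mathbb RP}^n$ and on every $n$-dimensional lens space.
\end{theorem}
\begin{proof}
Put $N=n-1$ and fix $\eta\in(0,\frac12)$. By Lemma \ref{lem:4.4}, for large $N$ there are at least $(\frac12-\eta)N-C$ good pairs with $\eta N\le p\le q$ and $p+q=N$. Lemma \ref{lem:5.3} gives a metric for each of them. Different pairs give non-homothetic metrics, because the multiplicities of the Ricci eigenvalues differ. Since $\eta$ is arbitrary, the first two assertions follow.

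The antipodal map belongs to $O(p+1)\times O(q+1)$, so all these metrics descend to ${\mathbb RP}^n$. If $n$ is odd, Lemma \ref{lem:4.4} allows us to take $p$ odd. Then $O(p+1)\times O(q+1)$ contains the diagonal torus of $U(\frac{n+1}2)$, and the metric descends to every lens space.
\end{proof}

These metrics are not Einstein, and by \cite{Kui49,Oba71} they are not conformally flat. The neck in Lemma \ref{lem:5.2} is controlled only for large $N$. A treatment of spheres of small dimension would need a different analysis of \eqref{eq:2.3}.

%=====================================================================
\end{document}
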